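\documentclass[11pt]{article}

\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb, amsfonts, amsmath, amsthm, mathtools}
\usepackage{titlesec}
\usepackage{hyperref}

\numberwithin{equation}{section}
\titleformat*{\section}{\Large \scshape\center}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
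\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\VN}{VN}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\from}{\colon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\scpr}[2]{\left\langle #1, #2 \right\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Fredholm operators on non-abelian phase spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the Fredholm property on $L^2(G)$ in terms of limit operators, where $G$ is a locally compact group that need not be abelian, unimodular or of type~I. Shifts in frequency are replaced by tensor products with irreducible representations, and the boundary of phase space becomes the spectrum of a noncommutative $C^*$-algebra. If $G$ has property~A, as all amenable groups and all connected Lie groups do, then an operator in the analogue of Werner's algebra $\Cc_1$ is Fredholm if and only if all of its limit operators are invertible. No bound on the inverses is required. For second countable groups, property~A is also necessary. This extends the known theorems for abelian groups and for discrete groups. As an application we obtain a formula for essential spectra on compact Lie groups in terms of operators on Levi subgroups.
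\end{abstract}

\section{Introduction}

Whether an operator is Fredholm is decided at infinity, and limit operators are the standard way to make this precise. One moves the operator along a net that leaves every compact set and passes to a strong limit. The hope is that the operator is Fredholm exactly when all of these limits are invertible.

For discrete groups the picture is complete. On $\Z^N$ the criterion holds for every band-dominated operator. For a long time it came with a uniform bound on the inverses \cite{RRS}, which Lindner and Seidel \cite{LS} eventually showed to be redundant. Roe \cite{Roe} extended the criterion with the uniform bound to exact discrete groups, and \v{S}pakula and Willett \cite{SW} proved it without the bound on all discrete spaces of bounded geometry with property~A. By a theorem of Roe and Willett \cite{RW}, property~A cannot be dropped.

On a non-discrete group a sequence of unit vectors has a second way to converge weakly to zero: it can stay in place and oscillate. Translations do not see this. The criteria of Georgescu and Iftimovici \cite{Geo,GI}, M\u{a}ntoiu \cite{Man} and Hagger and Seifert \cite{HS} therefore contain a local compactness assumption. On $L^2(G)$ this excludes even multiplication by a non-constant function. Fulsche and Hagger \cite{FH1,FH2} recently removed this restriction for abelian $G$. They shift operators along the phase space $\Xi = G \times \widehat{G}$ and work in the algebra $\Cc_1$ of operators on which these shifts act continuously, which goes back to Werner \cite{Wer}. They prove that $A \in \Cc_1$ is Fredholm if and only if its limit operators at the boundary of $\Xi$ are invertible.

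We know of no comparable result for general non-abelian groups. Quantum harmonic analysis on such groups \cite{Hal} starts from a square-integrable irreducible representation, which the regular representation is not. There is a quantization on $G \times \widehat{G}$ for type~I groups \cite{MR}, and there are results on essential spectra for classical symbols on compact Lie groups \cite{DR}, but these do not involve limit operators in frequency. The obstacle is that $\widehat{G}$ is not a group. A shift by a representation changes the Hilbert space, and the composition of two shifts is no longer a shift by a point of $\widehat{G}$. In particular, the repeated recentering on which the proofs in \cite{FH2,LS,SW} rely is not available.

In this paper we develop the theory for general locally compact groups. For $g \in G$ and an irreducible tempered representation $\pi$ on $\hf$, the shift of an operator on $L^2(G)$ with kernel $a(s,t)$ is the operator on $L^2(G;\hf)$ with kernel
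\[a(gs,gt)\,\pi(s^{-1}t).\]
The pairs $(g,\pi)$ form the phase space $\Xi$. The bounded uniformly continuous functions on $\Xi$ are replaced by a noncommutative $C^*$-algebra $\BUC(\Xi)$. Its irreducible representations make up a compactification $\Xi \cup \partial\Xi$, and every $x \in \partial\Xi$ yields a limit operator $\alpha_x(A)$. This applies to all $A$ in a $C^*$-algebra $\Cc_1(G)$ of band-dominated operators. It contains the compact operators, the multiplications by bounded uniformly continuous functions and all left-invariant band-dominated operators, such as the right convolutions by arbitrary finite measures. For abelian and for discrete groups these notions reduce to the known ones. Our main result reads as follows.

\begin{theorem*}
Let $G$ be a locally compact group with property A and $A \in \Cc_1(G)$. Then $A$ is Fredholm if and only if $\alpha_x(A)$ is invertible for every $x \in \partial\Xi$. Moreover, if $G$ is infinite,
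\[\spec_{\ess}(A) = \bigcup_{x \in \partial\Xi} \spec(\alpha_x(A)), \qquad \norm{A}_{\ess} = \max_{x \in \partial\Xi} \norm{\alpha_x(A)}.\]
If $G$ is second countable and does not have property A, the criterion fails for some $A \in \Cc_1(G)$.
\end{theorem*}

The last sentence is a quick consequence of a theorem of Brodzki, Cave and Li \cite{BCL}. The work lies in the positive part. Property~A only concerns the large scale geometry of $G$, so no assumption at all is needed in the frequency direction. On the way we show that $\Cc_1(G)$ is the closed linear span of its Toeplitz operators, in analogy with the theorems of Werner \cite{Wer} and Xia \cite{Xia}; see also \cite{Ful,FLW}.

The limit operators can be computed in cases of interest. On a compact simply connected Lie group we consider the algebra generated by the continuous functions and all bounded bi-invariant operators. We show that its Fredholm theory is governed by explicit scalar operators on the proper Levi subgroups (Theorem \ref{thm:Levi}). The result resembles the HVZ theorem, with Levi subgroups in the role of cluster decompositions.

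The proof of the main theorem has two ingredients. The first is a formula that reconstructs an operator from its Berezin transforms. Its local part is modelled on Landstad's duality theorem \cite{Lan}. The second is a Baire category argument, which replaces the recentering. The idea comes from the theory of quasi-orbits in crossed products \cite{EH,Gre,KM}, whose relevance for invertibility was pointed out in \cite{Exe,NP}. We do not use any results from that theory. Unlike \cite{FH2}, which also covers modulation spaces with $p \neq 2$, we only treat Hilbert spaces.

The paper is organized as follows. Section \ref{sec:phase_space} introduces $\Cc_1(G)$ and the phase space. In Section \ref{sec:limit} we define Toeplitz operators, Berezin transforms and limit operators. Section \ref{sec:reconstruction} contains the reconstruction formula and the characterization of compact operators. The main theorem is proved in Section \ref{sec:Fredholm} and applied to compact Lie groups in Section \ref{sec:compact}.

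\section{The phase space of a locally compact group}\label{sec:phase_space}

Throughout, $G$ is an infinite locally compact group with identity $e$, a fixed left Haar measure and modular function $\Delta$. (For finite groups $\partial\Xi$ is empty and every operator is Fredholm.) Let $\Hc := L^2(G)$ and let $\Kc$ denote the compact operators on $\Hc$. We write $M_\varphi$ for multiplication by $\varphi$ and
\[(\lambda_g f)(s) := f(g^{-1}s), \qquad (\rho_g f)(s) := \Delta(g)^{1/2}f(sg), \qquad \alpha_g(A) := \lambda_g^{-1}A\lambda_g.\]
The commutant of $\lambda(G)$ is denoted by $\VN$. For compactly supported $\eta \in \Hc$, the right convolution
\[R_\eta f := \int_G f(r)\lambda_r\eta \dd r\]
is bounded and belongs to $\VN$. The norm closure of these operators is the reduced group $C^*$-algebra $C_r^*$. Its irreducible representations are the irreducible tempered representations of $G$.

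A function $b$ from $G$ to a normed space is called \emph{uniformly continuous} if $\sup_g \norm{b(gh)-b(g)} \to 0$ as $h \to e$. The bounded scalar functions with this property form the algebra $\BUC(G)$. If $\hf$ is a Hilbert space, we use the symbols $M_\varphi$ and $\lambda_g$ also for $M_\varphi \otimes I$ and $\lambda_g \otimes I$ on $\Hc \otimes \hf = L^2(G;\hf)$.

\begin{definition}
Let $K \subseteq G$ be compact. A bounded operator $A$ on $\Hc \otimes \hf$ has \emph{band-width at most $K$} if $M_\psi AM_\varphi = 0$ for all $\varphi,\psi \in C_c(G)$ with $\supp\psi \cap (\supp\varphi)K = \emptyset$. Such operators are called \emph{band operators}, and their norm limits are called \emph{band-dominated}.
\end{definition}

The band operators form a $*$-algebra, and $\alpha_g$ preserves the band-width. Hence, for band-dominated $A$, $\varphi \in C_c(G)$ and $\epsilon > 0$, there is $\chi \in C_c(G)$ with $0 \leq \chi \leq 1$ and
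\begin{equation}\label{eq:tail}
\sup_{g \in G}\norm{(I-M_\chi)\alpha_g(A)M_\varphi} < \epsilon.
\end{equation}

\begin{definition}
The algebra $\Cc_1 = \Cc_1(G)$ consists of all band-dominated $A \in \Lc(\Hc)$ such that $g \mapsto \alpha_g(A)M_\varphi$ is uniformly continuous in operator norm for every $\varphi \in C_c(G)$.
\end{definition}

\begin{proposition}
$\Cc_1$ is a unital $C^*$-algebra. It contains $\Kc$, the operators $M_f$ with $f \in \BUC(G)$, and all band-dominated elements of $\VN$.
\end{proposition}

\begin{proof}
Clearly $\Cc_1$ is a closed subspace. Let $A,B \in \Cc_1$ and put $d_{g,h}(A) := \alpha_{gh}(A)-\alpha_g(A)$. Then
\[d_{g,h}(AB)M_\varphi = \alpha_{gh}(A)d_{g,h}(B)M_\varphi + d_{g,h}(A)\alpha_g(B)M_\varphi.\]
By \eqref{eq:tail} we may insert some $M_\chi$ in front of $\alpha_g(B)$ at the cost of a small error. This gives $AB \in \Cc_1$. Applying \eqref{eq:tail} to $A^*$, we get
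\[\norm{d_{g,h}(A^*)M_\varphi} \leq \norm{\varphi}_\infty\norm{d_{g,h}(A)M_\chi} + 2\epsilon,\]
so that $A^* \in \Cc_1$.

If $A$ is a rank one operator built from functions in $C_c(G)$, then $A$ is a band operator and $g \mapsto \alpha_g(A)M_\varphi$ is continuous with compact support. Thus $\Kc \subseteq \Cc_1$. For $M_f$ we use that $ghs = gs(s^{-1}hs)$ and that $s^{-1}hs \to e$ as $h \to e$, uniformly for $s \in \supp\varphi$. Finally, elements of $\VN$ are fixed by $\alpha_g$.
\end{proof}

Next we introduce the functions on phase space. The variable $g \in G$ is kept, while the dependence on frequency is encoded by an element of $\VN$.

\begin{definition}
Consider the bounded uniformly continuous functions $b \from G \to \VN$ whose values have a common band-width. Their closure in the supremum norm is denoted by $\BUC(\Xi)$. We further set $C_0(\Xi) := C_0(G;C_r^*)$.
\end{definition}

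With pointwise operations, $\BUC(\Xi)$ is a unital $C^*$-algebra. It contains $\BUC(G)$ in its center.

\begin{lemma}
$C_0(\Xi)$ is a closed two-sided ideal of $\BUC(\Xi)$.
\end{lemma}

\begin{proof}
The functions $g \mapsto c(g)R_\eta$ with $c,\eta \in C_c(G)$ belong to $\BUC(\Xi)$ and span a dense subspace of $C_0(\Xi)$. If $S \in \VN$ is a band operator, then $S\eta$ has compact support, and $SR_\eta = R_{S\eta} \in C_r^*$ because $S$ commutes with $\lambda(G)$. So $C_0(\Xi)$ is a left ideal, and it is self-adjoint.
\end{proof}

The irreducible representations of $\BUC(\Xi)$ that do not vanish on $C_0(\Xi)$ are the extensions of the irreducible representations of this ideal. They are thus given by the pairs $(g,\pi)$, where $g \in G$ and $\pi$ is irreducible and tempered. We call the set of these pairs the \emph{phase space} $\Xi$.

\begin{definition}
The \emph{boundary} $\partial\Xi$ is the set of equivalence classes of irreducible representations of $\BUC(\Xi)$ that vanish on $C_0(\Xi)$. The Hilbert space of a representation $x$ is denoted by $\hf_x$.
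\end{definition}

If $G$ is abelian, the Fourier transform identifies $\BUC(\Xi)$ and $C_0(\Xi)$ with the usual algebras of functions on $G \times \widehat{G}$. Then $\hf_x = \C$, and $\partial\Xi$ is the boundary used in \cite{FH2}.

\section{Toeplitz operators and limit operators}\label{sec:limit}

For $\varphi \in C_c(G)$ we put $\varphi^\circ := \Delta^{-1/2}\varphi$ and define
\[V_\varphi \from \Hc \to L^2(G;\Hc), \qquad (V_\varphi f)(g) := M_\varphi\lambda_g^{-1}f.\]
This is the short-time Fourier transform with window $\varphi$, except that the Fourier transform is not carried out. The formula
\[(UF)(g)(s) := \Delta(s)^{1/2}F(s,gs), \qquad F \in C_c(G \times G),\]
defines a unitary operator $U \from \Hc \otimes \Hc \to L^2(G;\Hc)$ with $U(\varphi^\circ \otimes f) = V_\varphi f$. In particular, $V_\varphi^*V_\varphi = \norm{\varphi^\circ}_2^2 I$. A direct computation shows that
\begin{equation}\label{eq:U}
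U(M_\varphi \otimes I)U^* = I \otimes M_\varphi, \qquad U(\lambda_h \otimes I)U^* = \rho_h \otimes \lambda_h.
\end{equation}

A bounded strongly continuous function $F \from G \to \Lc(\Hc)$ acts pointwise on $L^2(G;\Hc)$, and we denote this operator by $D_F$. Then
\begin{equation}\label{eq:integral}
V_\psi^*D_FV_\varphi = \int_G \lambda_rM_{\overline{\psi}}F(r)M_\varphi\lambda_r^{-1} \dd r
\end{equation}
as a weak integral. Let us say that an operator $S$ is \emph{supported in} $C$ if $S = M_{\one_C}SM_{\one_C}$. Choosing $\varphi = \psi = 1$ on $C$ in \eqref{eq:integral}, we find for each compact $C$ a constant $c_C$ such that
\begin{equation}\label{eq:average}
\norm{\int_G \lambda_rF(r)\lambda_r^{-1} \dd r} \leq c_C\sup_{r \in G}\norm{F(r)}
\end{equation}
whenever all $F(r)$ are supported in $C$.

\begin{definition}
Let $\varphi,\psi \in C_c(G)$. The \emph{Toeplitz operator} with symbol $b \in \BUC(\Xi)$ is
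\[T_b^{\varphi,\psi} := V_\psi^*D_bV_\varphi.\]
The \emph{Berezin transform} of $A \in \Cc_1$ is the function
\[\beta_A^{\varphi,\psi}(g) := V_\psi^*(I \otimes \alpha_g(A))V_\varphi = \int_G \lambda_rM_{\overline{\psi}}\alpha_g(A)M_\varphi\lambda_r^{-1} \dd r, \qquad g \in G.\]
\end{definition}

\begin{lemma}\label{lem:Toeplitz}
Let $\varphi,\psi \in C_c(G)$.
\begin{itemize}
\item[(i)] If $b \in \BUC(\Xi)$, then $T_b^{\varphi,\psi} \in \Cc_1$. If $b \in C_0(\Xi)$, then $T_b^{\varphi,\psi}$ is compact.
\item[(ii)] If $A \in \Cc_1$, then $\beta_A^{\varphi,\psi} \in \BUC(\Xi)$. If in addition the operators $\alpha_g(A)M_\varphi$ are compact and tend to $0$ in norm as $g \to \infty$, then $\beta_A^{\varphi,\psi} \in C_0(\Xi)$. This applies in particular to compact $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Every operator of the form \eqref{eq:integral} has band-width at most $(\supp\varphi)^{-1}\supp\psi$.

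(i) By left invariance, $\alpha_g(T_b^{\varphi,\psi})$ is the Toeplitz operator with symbol $b(g\,\cdot)$. After multiplying \eqref{eq:integral} by $M_\chi$, $\chi \in C_c(G)$, on the right, only $r$ in a compact set contribute. For these $r$ we have $b(ghr)-b(gr) \to 0$ as $h \to e$, uniformly in $g$ and $r$. Hence $T_b^{\varphi,\psi} \in \Cc_1$. If $b(g) = c(g)R_\eta$ with $c,\eta \in C_c(G)$, then $M_{\overline{\psi}}R_\eta M_\varphi$ is a Hilbert--Schmidt operator. The integrand in \eqref{eq:integral} is then a norm continuous, compactly supported function with values in $\Kc$. The general case follows by density.

(ii) The values of $\beta_A^{\varphi,\psi}$ commute with $\lambda(G)$, again by left invariance. Uniform continuity follows from \eqref{eq:average} and the definition of $\Cc_1$. Under the additional assumption, \eqref{eq:average} shows that $\beta_A^{\varphi,\psi}$ vanishes at infinity. Moreover, the compact operator $M_{\overline{\psi}}\alpha_g(A)M_\varphi$ is a limit of sums of operators $S = \scpr{\cdot}{\eta_2}\eta_1$ supported in a fixed compact set. Since
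\[\int_G \lambda_rS\lambda_r^{-1}\dd r = R_{\eta_1}R_{\eta_2}^*,\]
we obtain $\beta_A^{\varphi,\psi}(g) \in C_r^*$.
\end{proof}

Neither of these two maps is multiplicative. We now show that both become so if all windows are considered at once. For $\eta \in \Hc$ and a Hilbert space $\hf$, let $J_\eta \from \hf \to \Hc \otimes \hf$ be given by $J_\eta\xi := \eta \otimes \xi$.

\begin{lemma}\label{lem:tight}
Let $\Dc \subseteq \Lc(\hf)$ be a $C^*$-algebra and let $S$ be a band-dominated operator on $\Hc \otimes \hf$. Assume that for all $\varphi,\psi \in C_c(G)$,
\[J_\psi^*SJ_\varphi \in \Dc \qquad\text{and}\qquad \lim_{h \to e}\norm{(\lambda_h^{-1}S\lambda_h-S)M_\varphi} = 0.\]
Then $S(\Kc \otimes \Dc) \subseteq \Kc \otimes \Dc$.
\end{lemma}

\begin{proof}
Let $\eta \in C_c(G)$ and $\epsilon > 0$. We have
\[\lambda_hSJ_\eta - SJ_\eta = (\lambda_hS\lambda_h^{-1}-S)J_{\lambda_h\eta} + SJ_{\lambda_h\eta-\eta},\]
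and this tends to $0$ in norm as $h \to e$. Hence there is a probability density $\chi \in C_c(G)$ such that $\lambda(\chi) := \int_G \chi(h)\lambda_h\dd h$ satisfies $\norm{\lambda(\chi)SJ_\eta-SJ_\eta} < \epsilon$. As $S$ is band-dominated, there is also $\psi \in C_c(G)$ with $0 \leq \psi \leq 1$ and $\norm{M_\psi SJ_\eta-SJ_\eta} < \epsilon$. So $SJ_\eta$ is within $2\epsilon$ of $M_\psi\lambda(\chi)SJ_\eta$.

The operator $M_\psi\lambda(\chi)$ is Hilbert--Schmidt on $\Hc$. It follows that $SJ_\eta$ is a norm limit of finite sums $\sum_j J_{\eta_j}(J_{\eta_j'}^*SJ_\eta)$, and the brackets belong to $\Dc$. This suffices, because the operators $J_\eta dJ_{\eta'}^*$ with $d \in \Dc$ span a dense subspace of $\Kc \otimes \Dc$.
\end{proof}

\begin{proposition}\label{prop:homomorphisms}~
\begin{itemize}
\item[(i)] For every unital representation $x$ of $\BUC(\Xi)$ there is a unique unital representation $\alpha_x$ of $\Cc_1$ on $\Hc \otimes \hf_x$ such that
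\[J_{\psi^\circ}^*\alpha_x(A)J_{\varphi^\circ} = x(\beta_A^{\varphi,\psi}), \qquad \varphi,\psi \in C_c(G).\]
\item[(ii)] For every unital representation $\theta$ of $\Cc_1$ on $\hf_\theta$ there is a unique unital representation $\tau_\theta$ of $\BUC(\Xi)$ on $\Hc \otimes \hf_\theta$ such that
\[J_{\psi^\circ}^*\tau_\theta(b)J_{\varphi^\circ} = \theta(T_b^{\varphi,\psi}), \qquad \varphi,\psi \in C_c(G).\]
\end{itemize}
\end{proposition}

\begin{proof}
Uniqueness is clear. For (i), let $\BUC(\Xi)$ act diagonally on $\ell^2(G;\Hc)$ and consider the $*$-homomorphism
\[A \mapsto \widehat{A} := \bigoplus_{g \in G} U^*(I \otimes \alpha_g(A))U \in \Lc(\Hc \otimes \ell^2(G;\Hc)).\]
We have $J_{\psi^\circ}^*\widehat{A}J_{\varphi^\circ} = \beta_A^{\varphi,\psi}$. By \eqref{eq:U}, $\widehat{A}$ is band-dominated, and $\lambda_h^{-1}\widehat{A}\lambda_h$ is obtained by replacing $\alpha_g(A)$ with $\alpha_{gh}(A)$. Lemma \ref{lem:tight} therefore applies to $\widehat{A}$ and to its adjoint, so $\widehat{A}$ is a multiplier of $\Kc \otimes \BUC(\Xi)$. We extend $\id \otimes x$ to the multiplier algebra and set $\alpha_x(A) := (\id \otimes x)(\widehat{A})$.

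For (ii) we use $\widehat{b} := U^*D_bU$, which satisfies $J_{\psi^\circ}^*\widehat{b}J_{\varphi^\circ} = T_b^{\varphi,\psi}$. By \eqref{eq:U}, $\widehat{b}$ is band-dominated, and $\lambda_h^{-1}\widehat{b}\lambda_h$ is obtained by replacing $b$ with $b(\cdot\,h^{-1})$. So $\widehat{b}$ is a multiplier of $\Kc \otimes \Cc_1$, and we set $\tau_\theta(b) := (\id \otimes \theta)(\widehat{b})$.
\end{proof}

\begin{definition}
The operators $\alpha_x(A)$, $x \in \partial\Xi$, are called the \emph{limit operators} of $A \in \Cc_1$.
\end{definition}

By Lemma \ref{lem:Toeplitz}(ii), all limit operators of a compact operator vanish. The following remarks explain the terminology. They are not needed for the proofs.

\begin{remark}~
\begin{itemize}
\item[(a)] For a representation $\pi$ of $G$ let $(W_\pi F)(s) := \pi(s)F(s)$. Up to a flip of the variables, $U$ is equal to $W_\rho$. For $(g,\pi) \in \Xi$ we therefore get
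\[\alpha_{(g,\pi)}(A) = W_\pi^*(\alpha_g(A) \otimes I)W_\pi,\]
which is the shift described in the introduction. For abelian $G$ this is conjugation by a time-frequency shift.
\item[(b)] The representations $(g,\pi) \in \Xi$ separate the points of $\BUC(\Xi)$. By \cite[3.4.10]{Dix}, the state given by $x \in \partial\Xi$ and a unit vector $\xi \in \hf_x$ is thus a weak$^*$ limit of states given by points $(g_i,\pi_i) \in \Xi$ and unit vectors $\xi_i$. It follows that
\[J^*_{f'}\alpha_x(A)J_f \quad\text{satisfies}\quad \scpr{J^*_{f'}\alpha_x(A)J_f\,\xi}{\xi} = \lim_i\scpr{\alpha_{(g_i,\pi_i)}(A)(f \otimes \xi_i)}{f' \otimes \xi_i}\]
for all $f,f' \in \Hc$. In this sense limit operators are limits of shifts.
\item[(c)] For $f \in \BUC(G)$, $k \in G$ and $x \in \partial\Xi$ we have
\[\alpha_x(M_f) = M_{f_x} \otimes I, \qquad \alpha_x(\rho_k) = \rho_k \otimes x(\rho_k),\]
where $f_x(s)$ is the scalar $x(f(\cdot\,s))$. If $G$ is discrete, $\alpha_x(A)$ is unitarily equivalent to a multiple of a limit operator in the sense of \cite{Roe}.
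\item[(d)] The fibers $\hf_x$ cannot be avoided by taking weak limits. For $G = SU(2)$, highest weight vectors $\xi_i$ and a non-diagonal $k$ we have $\scpr{\pi_i(k)\xi_i}{\xi_i} \to 0$. The corresponding weak limit of the unitary operator $\rho_k$ is zero.
\end{itemize}
\end{remark}

\section{Reconstruction of band-dominated operators}\label{sec:reconstruction}

So far $G$ was arbitrary. To recover an operator from its Berezin transforms we need a condition on the geometry of $G$.

\begin{definition}\label{def:A}
$G$ has \emph{property A} if for every compact $C \subseteq G$ and every $\delta > 0$ there are a compact set $L \subseteq G$ and a continuous map $\xi$ from $G$ to the unit sphere of a Hilbert space such that
\begin{itemize}
\item[(i)] $\norm{\xi_{gs}-\xi_g} \leq \delta$ for all $g \in G$ and $s \in C$,
\item[(ii)] $\scpr{\xi_s}{\xi_t} = 0$ unless $s^{-1}t \in L$.
\end{itemize}
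\end{definition}

Amenable groups have property~A: take $\xi_s = \lambda_s\eta$ with an almost invariant unit vector $\eta \in C_c(G)$. For second countable groups, property~A is equivalent to amenability at infinity \cite{AD,DL} and to exactness \cite{BCL}. It therefore holds for all connected Lie groups and their closed subgroups \cite{KW}.

We may always assume that $\xi$ is uniformly continuous. Indeed, let $\chi \in C_c(G)$ be a probability density and start from a map $\xi$ that satisfies (i) for a larger compact set and a smaller $\delta$. Then $\xi'_g := \int_G \chi(h)\xi_{gh}\dd h$ is uniformly close to $\xi_g$ and satisfies (ii) with a larger $L$. As $\norm{\xi'_{gh}-\xi'_g} \leq \norm{\lambda_h\chi-\chi}_1$, the map $\xi'/\norm{\xi'}$ has all the required properties.

For such a map $\xi$ define isometries $X_g$ by $(X_gf)(s) := f(s)\xi_{gs}$, and put
\[A^\xi := X_e^*(A \otimes I)X_e, \qquad\text{so that}\qquad \alpha_g(A^\xi) = X_g^*(\alpha_g(A) \otimes I)X_g.\]
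The first step is the usual approximation by Schur multipliers.

\begin{lemma}\label{lem:truncation}
Assume that $G$ has property A. For every band-dominated $A \in \Lc(\Hc)$ and every $\epsilon > 0$ there is a uniformly continuous $\xi$ such that $A^\xi$ is a band operator and $\norm{A-A^\xi} < \epsilon$.
\end{lemma}

\begin{proof}
If $\xi_s \perp \xi_t$ for all $s \in \supp\varphi$ and $t \in \supp\psi$, then $M_\psi A^\xi M_\varphi = 0$. So $A^\xi$ is a band operator by (ii). As $A \mapsto A^\xi$ is contractive, we may assume for the estimate that $A$ is a band operator.

Choose $p \in C_c(G)$ with $\norm{p^\circ}_2 = 1$, so that $\int_G \lambda_gM_{|p|^2}\lambda_g^{-1}\dd g = I$. The operators $F(g) := \alpha_g(A)M_{|p|^2}$ are supported in a fixed compact set $C$, and
\[A^\xi - A = \int_G \lambda_g\big(X_g^*(F(g) \otimes I)X_g - F(g)\big)\lambda_g^{-1}\dd g.\]
Choose $\xi$ for this $C$. On functions supported in $C$, the isometry $X_g$ differs from $f \mapsto f \otimes \xi_g$ by at most $\delta$. The bracket is thus supported in $C$ and has norm at most $2\delta\norm{F(g)}$. Now apply \eqref{eq:average} and choose $\delta$ small.
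\end{proof}

For $A \in \Cc_1$ we denote by $\Jc(A)$ the closed two-sided ideal of $\BUC(\Xi)$ generated by all Berezin transforms $\beta_A^{\varphi,\psi}$. By Proposition \ref{prop:homomorphisms}(i),
\begin{equation}\label{eq:vanishing}
\alpha_x(A) = 0 \iff x(\Jc(A)) = \{0\}.
\end{equation}
The next lemma is the localization in frequency. It holds for every group.

\begin{lemma}\label{lem:local}
Let $A \in \Cc_1$, $u,v \in C_c(G)$ and $\epsilon > 0$, and let $N$ be a compact neighborhood of $e$. Then there are finitely many $b_l \in \Jc(A)$ and $q_l \in C_c(G)$ with $\supp q_l \subseteq N\supp v$ such that
\[\sup_{g \in G}\Big\lVert M_u\alpha_g(A)M_v - \sum_l b_l(g)M_{q_l}\Big\rVert < \epsilon.\]
\end{lemma}

\begin{proof}
Put $S_g := M_u\alpha_g(A)M_v$ and $Y := \supp v$. As $r \to e$, we have
\[\lambda_rS_g\lambda_r^{-1} = M_{\lambda_ru}\alpha_{gr^{-1}}(A)M_{\lambda_rv} \to S_g\]
in norm, uniformly in $g$. So there is a probability density $\chi \in C_c(G)$, supported in $N$, such that
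\[S_g' := \int_G \chi(r)\lambda_rS_g\lambda_r^{-1}\dd r\]
is within $\epsilon/2$ of $S_g$ for all $g$.

Let $\delta > 0$. Choose finitely many points $s_l \in Y$ and non-negative $w_l \in C_c(G)$ with $\sum_l w_l = 1$ on $Y$. We take the supports so small that $|\chi(rss_l^{-1})-\chi(r)| < \delta$ for all $r \in G$ and $s \in \supp w_l$. Put $q_l(t) := \chi(ts_l^{-1})$ and $b_l := \beta_A^{vw_l,\overline{u}}$. Since $\lambda_r^{-1}M_{q_l} = M_{q_l(r\,\cdot)}\lambda_r^{-1}$, we get
\[\sum_l b_l(g)M_{q_l} = \int_G \lambda_rS_gM_{m_r}\lambda_r^{-1}\dd r, \qquad m_r(s) := \sum_l w_l(s)\chi(rss_l^{-1}).\]
For $s \in Y$ we have $|m_r(s)-\chi(r)| < \delta$, and both terms vanish unless $r \in NYY^{-1}$. The integral therefore differs from $S_g'$ by at most $\delta\norm{S_g}$ times the Haar measure of $NYY^{-1}$. For small $\delta$ this is less than $\epsilon/2$.
\end{proof}

Combining the two lemmas gives the main result of this section.

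\begin{theorem}\label{thm:reconstruction}
Assume that $G$ has property A. Let $A \in \Cc_1$, $\varphi \in C_c(G)$ and $\epsilon > 0$. Then there are finitely many $b_l \in \Jc(A)$ and $q_l \in C_c(G)$ such that
\[\Big\lVert V_\varphi A - \sum_l D_{b_l}V_{q_l}\Big\rVert < \epsilon.\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:truncation}, it suffices to approximate $V_\varphi A^\xi$ for a uniformly continuous $\xi$ as in Definition \ref{def:A}. As $A^\xi$ is a band operator, there is $\psi \in C_c(G)$ with $0 \leq \psi \leq 1$ and
\[M_\varphi\alpha_g(A^\xi) = M_\varphi\alpha_g(A^\xi)M_\psi = (X_gM_{\overline{\varphi}})^*(\alpha_g(A) \otimes I)X_gM_\psi\]
for all $g$. Fix a compact neighborhood $N$ of $e$ and a function $\psi' \in C_c(G)$ that equals $1$ on $N\supp\psi$.

Let $\delta > 0$. Choose finitely many points $s_j$ and non-negative $p_j \in C_c(G)$ with $\sum_j p_j = 1$ on $\supp\varphi \cup \supp\psi$. By uniform continuity we can arrange that $\norm{\xi_{gs}-\xi_{gs_j}} < \delta$ for all $g \in G$ and $s \in \supp p_j$. Replacing $\xi_{gs}$ with $\sum_j p_j(s)\xi_{gs_j}$ on both sides of $\alpha_g(A) \otimes I$, we obtain
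\[\Big\lVert M_\varphi\alpha_g(A^\xi) - \sum_{j,k} c_{jk}(g)M_{p_j\varphi}\alpha_g(A)M_{p_k\psi}\Big\rVert \leq 2\delta\norm{\varphi}_\infty\norm{A},\]
where $c_{jk}(g) := \scpr{\xi_{gs_k}}{\xi_{gs_j}}$. These functions belong to $\BUC(G)$, so multiplication by them preserves $\Jc(A)$.

We now apply Lemma \ref{lem:local} to each of the finitely many terms. This yields $b_l \in \Jc(A)$ and $q_l \in C_c(G)$, supported in $N\supp\psi$, such that
\[F(g) := M_\varphi\alpha_g(A^\xi) - \sum_l b_l(g)M_{q_l}\]
is uniformly as small as we please. Since $F(g) = F(g)M_{\psi'}$ and $(V_\varphi A^\xi f)(g) = M_\varphi\alpha_g(A^\xi)\lambda_g^{-1}f$, we have
\[V_\varphi A^\xi - \sum_l D_{b_l}V_{q_l} = D_FV_{\psi'}.\]
The norm of this operator is at most $\norm{V_{\psi'}}\sup_g\norm{F(g)}$, and $\psi'$ was fixed in advance.
\end{proof}

\begin{corollary}\label{cor:density}
Assume that $G$ has property A.
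\begin{itemize}
\item[(i)] $\Cc_1$ is the closed linear span of the Toeplitz operators $T_b^{\varphi,\psi}$ with $b \in \BUC(\Xi)$ and $\varphi,\psi \in C_c(G)$.
\item[(ii)] An operator $A \in \Lc(\Hc)$ is compact if and only if $A \in \Cc_1$ and $\alpha_x(A) = 0$ for all $x \in \partial\Xi$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $A \in \Cc_1$ and $\norm{\varphi^\circ}_2 = 1$. Then $A = V_\varphi^*V_\varphi A$. By Theorem \ref{thm:reconstruction}, $A$ is a limit of sums of Toeplitz operators with symbols in $\Jc(A)$. Together with Lemma \ref{lem:Toeplitz}(i), this proves (i). If all limit operators of $A$ vanish, then $\Jc(A) \subseteq C_0(\Xi)$ by \eqref{eq:vanishing}, and these Toeplitz operators are compact. The converse was noted above.
\end{proof}

\begin{remark}
For abelian $G$, our algebra $\Cc_1$ coincides with the one in \cite{FH1,FH2}. The elements of the latter are band-dominated \cite{FH1} and clearly satisfy our continuity condition. Conversely, Toeplitz operators are norm continuous under translations. Being band operators, they are also norm continuous under modulations \cite{FH1}. Now apply Corollary \ref{cor:density}(i).
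\end{remark}

\section{Fredholm theory}\label{sec:Fredholm}

Corollary \ref{cor:density}(ii) says that the limit operators form a faithful family of representations of $\Cc_1/\Kc$. This already gives a Fredholm criterion with a uniform bound on the inverses. To remove the bound we show that the essential norm is attained by a single limit operator.

We use two facts about the spectrum of a $C^*$-algebra, that is, its space of irreducible representations. It is a Baire space, also for non-separable algebras \cite[3.4.13]{Dix}. Moreover, the representations that do not vanish on a given closed ideal form an open set, and this set is dense if the ideal has trivial annihilator.

\begin{theorem}\label{thm:norm}
Assume that $G$ has property A and let $A \in \Cc_1$. Then
\[\norm{A}_{\ess} = \max_{x \in \partial\Xi}\norm{\alpha_x(A)}.\]
\end{theorem}

\begin{proof}
Every $\alpha_x$ with $x \in \partial\Xi$ vanishes on $\Kc$, so $\norm{\alpha_x(A)} \leq \norm{A}_{\ess}$. Passing to $A^*A$ and scaling, it suffices to consider $A \geq 0$ with $\norm{A}_{\ess} = 1$ and to find $x \in \partial\Xi$ with $\norm{\alpha_x(A)} \geq 1$. (The case $A = I$ then also shows that $\partial\Xi \neq \emptyset$.)

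Choose an irreducible representation $\theta$ of $\Cc_1$ with $\theta(\Kc) = \{0\}$ and $\norm{\theta(A)} = 1$. By Proposition \ref{prop:homomorphisms}(ii),
\[\Jc := \ker\tau_\theta = \big\{b \in \BUC(\Xi) : \theta(T_b^{\varphi,\psi}) = 0 \text{ for all } \varphi,\psi \in C_c(G)\big\}\]
is a proper closed ideal of $\BUC(\Xi)$. It contains $C_0(\Xi)$ by Lemma \ref{lem:Toeplitz}(i). The spectrum $\Omega$ of $\BUC(\Xi)/\Jc$ is therefore a non-empty subset of $\partial\Xi$.

For $n \in \N$ let $A_n$ be the positive part of $A-(1-\frac1n)I$, so that $\theta(A_n) \neq 0$. Let $\Ic_n$ be the closed ideal of $\Cc_1$ generated by $A_n$. Let $\Jc_n$ be the closed ideal of $\BUC(\Xi)$ generated by all $\Jc(B)$ with $B \in \Ic_n$. We claim that
\begin{equation}\label{eq:essential}
b\Jc_n \subseteq \Jc \implies b \in \Jc.
\end{equation}
Indeed, assume $b\Jc_n \subseteq \Jc$ and let $B \in \Ic_n$. By Theorem \ref{thm:reconstruction}, the operator
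\[T_b^{\varphi,\psi}B = V_\psi^*D_b(V_\varphi B)\]
is a norm limit of sums $\sum_l T_{bb_l}^{q_l,\psi}$ with $b_l \in \Jc_n$. These sums lie in $\ker\theta$ because $bb_l \in \Jc$. So $\theta(T_b^{\varphi,\psi})\theta(\Ic_n) = \{0\}$. As $\theta$ is irreducible and does not vanish on $\Ic_n$, this ideal acts non-degenerately. Hence $\theta(T_b^{\varphi,\psi}) = 0$ for all $\varphi$ and $\psi$, which proves \eqref{eq:essential}.

By \eqref{eq:essential}, the image of $\Jc_n$ in $\BUC(\Xi)/\Jc$ has trivial annihilator. The sets
\[\Omega_n := \big\{x \in \Omega : x(\Jc_n) \neq \{0\}\big\}\]
are thus open and dense in $\Omega$. By the Baire property there is a point $x \in \bigcap_n \Omega_n$. If $\alpha_x(A_n)$ were zero, then $\alpha_x$ would vanish on $\Ic_n$, and \eqref{eq:vanishing} would give $x(\Jc_n) = \{0\}$. Therefore $\alpha_x(A_n) \neq 0$, which means $\norm{\alpha_x(A)} > 1-\frac1n$. This holds for every $n$.
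\end{proof}

\begin{theorem}\label{thm:Fredholm}
Assume that $G$ has property A and let $A \in \Cc_1$. Then $A$ is Fredholm if and only if $\alpha_x(A)$ is invertible for every $x \in \partial\Xi$. In particular,
\[\spec_{\ess}(A) = \bigcup_{x \in \partial\Xi}\spec(\alpha_x(A)).\]
\end{theorem}

\begin{proof}
As $\Cc_1/\Kc$ is a $C^*$-subalgebra of the Calkin algebra, a Fredholm operator $A \in \Cc_1$ is invertible in $\Cc_1/\Kc$. Its limit operators are then invertible.

Now assume that $A$ is not Fredholm. Replacing $A$ by $A^*$ if necessary, we may assume that $0 \in \spec_{\ess}(A^*A)$. The positive operator $B := \norm{A}^2I-A^*A$ then has essential norm $\norm{A}^2$. By Theorem \ref{thm:norm}, there is $x \in \partial\Xi$ with $\norm{\alpha_x(B)} = \norm{A}^2$. So $0 \in \spec(\alpha_x(A)^*\alpha_x(A))$, and $\alpha_x(A)$ is not invertible.
\end{proof}

It remains to see that property A is necessary. The proposition below is essentially a reformulation of a result in \cite{BCL}. For discrete groups it is contained in \cite{RW}.

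\begin{proposition}
Let $G$ be second countable and assume that it does not have property A. Then there is an operator in $\Cc_1$ that is not Fredholm, although all of its limit operators are equal to the identity.
\end{proposition}

\begin{proof}
Let $G$ act on $\BUC(G)$ by right translations. By \cite{BCL}, a second countable group is amenable at infinity if and only if the sequence
\[0 \to C_0(G) \rtimes_r G \to \BUC(G) \rtimes_r G \to \big(\BUC(G)/C_0(G)\big) \rtimes_r G \to 0\]
is exact. By \cite{DL}, it is therefore not exact in our case.

The middle term is faithfully represented on $\Hc$ as the closed span $\mathcal{E} \subseteq \Cc_1$ of the operators $M_fR_\eta$ with $f \in \BUC(G)$ and $\eta \in C_c(G)$, and the first term corresponds to $\Kc$. For $A \in \mathcal{E}$ and $\varphi \in C_c(G)$, the map $g \mapsto \alpha_g(A)M_\varphi$ extends to a norm continuous $\Kc$-valued function on the maximal ideal space of $\BUC(G)$. This is clear for $M_fR_\eta$ and follows in general by density. Its value at a point outside $G$ is the image of $A$ in the regular representation induced from that point, multiplied by $M_\varphi$.

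Non-exactness thus provides a non-compact $A \in \mathcal{E}$ with $\norm{\alpha_g(A)M_\varphi} \to 0$ as $g \to \infty$ for every $\varphi$. By Lemma \ref{lem:Toeplitz}(ii), all limit operators of $A$ vanish. The operator $I-\norm{A}_{\ess}^{-2}A^*A$ has the required properties.
\end{proof}

\section{Compact Lie groups}\label{sec:compact}

If $G$ is compact, the boundary $\partial\Xi$ consists entirely of high frequencies. In this section we turn Theorem \ref{thm:Fredholm} into an explicit criterion for a class of operators on such groups. The representation theory we use is standard and can be found in \cite{Kna}.

Let $G$ be a compact, connected, simply connected Lie group with normalized Haar measure. Fix a maximal torus and a set $\Pi$ of simple roots. Let $\Lambda$ be the weight lattice and $\Lambda_+$ the set of dominant weights. For $\mu \in \Lambda_+$ let $\pi_\mu$ be the irreducible representation with highest weight $\mu$, let $d_\mu$ be its dimension, and let $\Hc_\mu \subseteq \Hc$ be the span of its matrix coefficients.

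For $m \in \ell^\infty(\Lambda_+)$ we denote by $Z_m$ the operator that acts on $\Hc_\mu$ as the scalar $m(\mu)$. These are exactly the operators that commute with all left and right translations. We consider the $C^*$-algebra
\[\Ac := C^*\big(M_f, Z_m : f \in C(G),\ m \in \ell^\infty(\Lambda_+)\big) \subseteq \Cc_1.\]
No regularity is assumed on $m$, so $\Ac$ is not commutative modulo compact operators. Conjugation by $\lambda_s^{-1}\rho_t$ defines automorphisms $\gamma_{s,t}$ of $\Ac$. They fix $Z_m$ and send $M_f$ to $M_{f(s\,\cdot\,t)}$. In particular, $(s,t) \mapsto \gamma_{s,t}(A)$ is norm continuous for every $A \in \Ac$.

For a proper subset $\Theta \subsetneq \Pi$ let $L_\Theta$ be the Levi subgroup with simple roots $\Theta$. Thus $L_\emptyset$ is the maximal torus. The irreducible representations of $L_\Theta$ are indexed by
\[\Lambda_+^\Theta := \{\nu \in \Lambda : \scpr{\nu}{a^\vee} \geq 0 \text{ for all } a \in \Theta\}.\]
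We put $\Lambda_0^\Theta := \{\mu \in \Lambda_+ : \scpr{\mu}{a^\vee} = 0 \text{ for all } a \in \Theta\}$.

\begin{definition}
A \emph{$\Theta$-direction} is an ultrafilter $\Uc$ on $\Lambda_0^\Theta$ along which $\scpr{\mu}{a^\vee} \to \infty$ for all $a \in \Pi \setminus \Theta$. For $m \in \ell^\infty(\Lambda_+)$ we then define
\[m^\Uc(\nu) := \lim_{\mu \to \Uc} m(\mu+\nu), \qquad \nu \in \Lambda_+^\Theta,\]
and write $Z_{m^\Uc}$ for the corresponding bi-invariant operator on $L^2(L_\Theta)$.
\end{definition}

The next proof uses the concentration of coherent states, as in the classical limit of spin systems \cite{Sim}.

\begin{lemma}\label{lem:descent}
For every $\Theta$-direction $\Uc$ there is a unital $*$-homomorphism $\kappa_\Uc \from \Ac \to \Lc(L^2(L_\Theta))$ with
\[\kappa_\Uc(M_f) = M_{f|_{L_\Theta}}, \qquad \kappa_\Uc(Z_m) = Z_{m^\Uc}.\]
It vanishes on $\Ac \cap \Kc$.
\end{lemma}

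\begin{proof}
Write $L := L_\Theta$. Let $v_\mu$ be a highest weight vector of norm one and $u_\mu(s) := \scpr{\pi_\mu(s)v_\mu}{v_\mu}$. Then $u_{\mu+\mu'} = u_\mu u_{\mu'}$ and $\norm{u_\mu}_2^2 = 1/d_\mu$. For $\mu \in \Lambda_0^\Theta$, the group $L$ acts on $v_\mu$ by a character. The probability measure $d_\mu|u_\mu|^2\dd s$ is therefore $L$-invariant.

Let $\mu_0 \in \Lambda_0^\Theta$ with $\scpr{\mu_0}{a^\vee} > 0$ for all $a \notin \Theta$. Then $|u_{\mu_0}| \leq 1$, with equality exactly on $L$. Weyl's dimension formula gives
\begin{equation}\label{eq:dimension}
\lim_{\mu \to \Uc}\frac{d_{\mu \pm \mu_0}}{d_\mu} = 1,
\end{equation}
since the factors belonging to roots of $L$ cancel and all others tend to $1$. Hence
\[\int_G |u_{\mu_0}|^2d_\mu|u_\mu|^2\dd s = \frac{d_\mu}{d_{\mu+\mu_0}} \to 1,\]
so the measures $d_\mu|u_\mu|^2\dd s$ converge along $\Uc$ to the Haar measure of $L$. It follows that
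\[E(F|_L) := \big(d_\mu^{1/2}Fu_\mu\big)_{\mu \to \Uc}, \qquad F \in C(G),\]
extends to an isometry $E$ from $L^2(L)$ into the ultrapower of $\Hc$ along $\Uc$. The algebra $\Ac$ acts on this ultrapower, and clearly $M_fE = EM_{f|_L}$.

We now show that $Z_mE = EZ_{m^\Uc}$. Let $\nu \in \Lambda_+^\Theta$ and choose $\mu_0$ as above with $\nu+\mu_0 \in \Lambda_+$. The $L$-submodule $W$ generated by $v_{\nu+\mu_0}$ is irreducible with highest weight $\nu+\mu_0$. The $\nu$-isotypic component of $L^2(L)$ is therefore spanned by the restrictions of the functions
\[F = F_0\overline{u_{\mu_0}}, \qquad F_0(s) := \scpr{\pi_{\nu+\mu_0}(s)w}{w'}, \qquad w,w' \in W.\]
For $\Uc$-almost all $\mu$ we have $\mu-\mu_0 \in \Lambda_0^\Theta$. Then $W \otimes v_{\mu-\mu_0}$ is the $L$-module generated by $v_{\nu+\mu_0} \otimes v_{\mu-\mu_0}$. So it lies in the irreducible $G$-module with highest weight $\mu+\nu$, and hence $F_0u_{\mu-\mu_0} \in \Hc_{\mu+\nu}$. On the other hand, $Fu_\mu = |u_{\mu_0}|^2F_0u_{\mu-\mu_0}$, and \eqref{eq:dimension} yields
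\[d_\mu\norm{Fu_\mu-F_0u_{\mu-\mu_0}}_2^2 \leq \norm{F_0}_\infty^2 d_\mu\int_G \big(1-|u_{\mu_0}|^2\big)|u_{\mu-\mu_0}|^2\dd s = \norm{F_0}_\infty^2\Big(\frac{d_\mu}{d_{\mu-\mu_0}}-1\Big) \to 0.\]
Thus $Z_mE(F|_L) = m^\Uc(\nu)E(F|_L)$, as claimed.

The range of $E$ is therefore invariant under $\Ac$, and we set $\kappa_\Uc(A) := E^*AE$. If $A \in \Ac$ is compact, then it is a norm limit of operators $Z_mA$ with finitely supported $m$, and for these $m^\Uc = 0$.
\end{proof}

\begin{theorem}\label{thm:Levi}
An operator $A \in \Ac$ is Fredholm if and only if $\kappa_\Uc(\gamma_{s,t}(A))$ is invertible on $L^2(L_\Theta)$ for all $\Theta \subsetneq \Pi$, all $\Theta$-directions $\Uc$ and all $s,t \in G$. In particular,
\[\spec_{\ess}(A) = \bigcup_{\Theta \subsetneq \Pi}\ \bigcup_{\Uc}\ \bigcup_{s,t \in G}\spec\big(\kappa_\Uc(\gamma_{s,t}(A))\big).\]
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lem:descent}. Now assume that all these operators are invertible and let $x \in \partial\Xi$. By Theorem \ref{thm:Fredholm}, it suffices to show that $\alpha_x(A)$ is invertible.

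Viewed as constant functions, the operators $Z_m$ are central in $\BUC(\Xi)$. So $x(Z_m) = (\lim_\Vc m)I$ for some ultrafilter $\Vc$ on $\Lambda_+$, which is free because $x$ vanishes on $C_0(\Xi)$. Let $\Theta$ be the set of those $a \in \Pi$ for which $\scpr{\mu}{a^\vee}$ has a finite limit along $\Vc$. Then $\Theta \neq \Pi$, and $\Vc = \nu_0+\Uc$ for some $\nu_0 \in \Lambda_+$ and some $\Theta$-direction $\Uc$.

We first show that $m^\Uc = 0$ implies $\alpha_x(Z_m) = 0$. By density, it suffices to prove $x(\beta) = 0$ for the constant symbol $\beta := \beta_{Z_m}^{\varphi,\psi}$, where $\varphi$ is a matrix coefficient of a finite-dimensional representation. Let $P$ be the set of weights of that representation. Then $M_\varphi\Hc_\mu$ is contained in the sum of the spaces $\Hc_{\mu+\omega}$ with $\omega \in P$ and $\mu+\omega \in \Lambda_+$. For $S \in \Vc$ we have $x(Z_{\one_S}) = I$, and $Z_{\one_S}$ commutes with $\lambda(G)$. Hence
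\[\norm{x(\beta)} \leq \norm{\beta Z_{\one_S}} \leq \norm{\varphi}_\infty\norm{\psi}_\infty\sup\big\{|m(\mu)| : \mu \in (S+P) \cap \Lambda_+\big\}.\]
For $\mu \in \Lambda_0^\Theta$ and $\omega \in P$, the weight $\mu+\nu_0+\omega$ can only be dominant if $\nu_0+\omega \in \Lambda_+^\Theta$. In that case $m(\mu+\nu_0+\omega) \to m^\Uc(\nu_0+\omega) = 0$ along $\Uc$. As $P$ is finite, the supremum becomes arbitrarily small for suitable $S \in \Vc$.

Next, let $\Nc$ be the kernel of the $*$-homomorphism
\[\Ac \to C\big(G \times G;\Lc(L^2(L_\Theta))\big), \qquad B \mapsto \big[(s,t) \mapsto \kappa_\Uc(\gamma_{s,t}(B))\big].\]
This closed ideal is invariant under all $\gamma_{s,t}$. Let $B \in \Nc$ be positive. The average $\iint\gamma_{s,t}(B)\dd s\dd t$ belongs to $\Nc$ and is bi-invariant. So it is equal to some $Z_m$ with $m^\Uc = 0$, and we get
\[\iint\alpha_x(\gamma_{s,t}(B))\dd s\dd t = \alpha_x(Z_m) = 0.\]
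The integrand is positive and norm continuous, hence $\alpha_x(B) = 0$. Thus $\alpha_x$ factors through $\Ac/\Nc$.

By assumption, the image of $A$ in $C(G \times G;\Lc(L^2(L_\Theta)))$ is pointwise invertible. As $G \times G$ is compact, it is invertible. So $A$ is invertible in the $C^*$-subalgebra $\Ac/\Nc$, and therefore $\alpha_x(A)$ is invertible.
\end{proof}

\begin{example}
Let $G = SU(2)$, so that $\Lambda_+ = \N_0$. The only proper Levi subgroup is the diagonal torus $L$, the sets $sLt$ are the great circles of the $3$-sphere, and $L^2(L) \cong \ell^2(\Z)$. Consider
\[A = Z_m + M_{\tr}\]
with an arbitrary bounded sequence $m$. On the great circles, the trace restricts to the functions $e^{i\vartheta} \mapsto ce^{i\vartheta}+\overline{c}e^{-i\vartheta}$ with $|c| \leq 1$. Let $S$ denote the shift on $\ell^2(\Z)$. After a gauge transformation, Theorem \ref{thm:Levi} gives
\[\spec_{\ess}(A) = \bigcup_{0 \leq r \leq 1}\ \bigcup_{\Uc}\spec\big(r(S+S^*)+M_{m^\Uc}\big),\]
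where $\Uc$ runs through the free ultrafilters on $\N_0$. The essential spectrum of $A$ is thus a union of spectra of discrete Schr\"odinger operators, with all hopping strengths between $0$ and $1$. For instance, $m(n) = \cos(2\pi\omega n)$ with irrational $\omega$ leads to a one-parameter family of almost Mathieu spectra.
\end{example}

\end{document}
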